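\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dc}{dd^c}
\newcommand{\we}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Pic}{Pic}
\title{Equality in the arithmetic Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G40, 14G22, 32U15}

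\begin{document}

\begin{abstract}
We determine when equality holds in the Hodge index theorem of Yuan and Zhang \cite{YZ}, without their boundedness hypothesis. The proof rests on a Poincar\'e inequality for mixed Monge--Amp\`ere measures of arbitrary continuous semipositive metrics, valid at archimedean and non-archimedean places. Examples show that the positivity assumptions cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal, geometrically integral projective variety of dimension $n\geq2$ over a number field $F$, with structure map $\pi$. Any $n+1$ integrable adelic line bundles on $X$ have an intersection number \cite{Zh}. Fixing $n-1$ of them gives a quadratic form
$$\ov M\longmapsto \ov M^2\cdot\ov L_1\cdots\ov L_{n-1}.$$
Its signature was found by Faltings \cite{Fa} and Hriljac \cite{Hr} for curves, and by Moriwaki \cite{Mo} for hermitian line bundles on a model. The general statement is due to Yuan and Zhang.

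\begin{theorem}[\cite{YZ}]\label{yz}
Let $\ov L_1,\dots,\ov L_{n-1}$ be nef adelic line bundles with each $L_i$ big. Let $\ov M$ be integrable, with $M\cdot L_1\cdots L_{n-1}=0$. Then
\begin{equation}\label{hodge}
\ov M^2\cdot\ov L_1\cdots\ov L_{n-1}\leq0.
\end{equation}
If $\ov L_i\gg0$ and $\ov M$ is $\ov L_i$-bounded for every $i$, then equality holds if and only if a positive multiple of $\ov M$ lies in $\pi^*\widehat{\Pic}(F)$.
\end{theorem}

Here $\ov L\gg0$ means that $L$ is ample and $\ov L-\pi^*\ov N$ is nef for some $\ov N$ of positive degree. The bundle $\ov M$ is called $\ov L$-bounded if $m\ov L+\ov M$ and $m\ov L-\ov M$ are nef for some $m>0$.

The case of equality is what the applications use. In \cite{YZ} it gives the rigidity of preperiodic points, and its local version gives uniqueness for the non-archimedean Monge--Amp\`ere equation. Boundedness, however, is a strong requirement. It says that at every place the curvature of each $\ov L_i$ controls that of $\ov M$. Natural metrics, starting with the Weil metric on $\mathcal O_{\PP^n}(1)$, are flat on large open sets. For them the hypothesis fails, and so does the conclusion (Example \ref{exweil}). One is left with the following problem.

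\medskip
\noindent{\bf Question.} {\it For which integrable $\ov M$ does equality hold in \eqref{hodge}, if no relation between the curvatures of $\ov M$ and of the $\ov L_i$ is assumed?}
\medskip

Apart from Theorem \ref{yz}, the closest results that we know are of two kinds. The uniqueness theorems of Calabi type \cite{Bl,YZ,BFJ} concern the difference of two semipositive metrics, tested against products of those same two metrics. On toric varieties the question is an instance of the equality problem for the Alexandrov--Fenchel inequality. Schneider's conjectural answer to that problem involves the support of a mixed area measure \cite[\S7.6]{Sch}. Shenfeld and van Handel obtained such an answer for Minkowski's quadratic inequality \cite{SvH2} and for polytopes \cite{SvH3}.

We show that the arithmetic answer has the same shape, on every variety and for all metrics. For a place $v$ let $\Sigma_v\subset X_v^{\an}$ be the support of $c_1(\ov L_1)_v\we\dots\we c_1(\ov L_{n-1})_v$ (see Definition \ref{supp}).

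\begin{theorem}\label{global}
Let $\ov L_1,\dots,\ov L_{n-1}$ be nef adelic line bundles with each $L_i$ ample. Let $\ov M$ be integrable, with $M\cdot L_1\cdots L_{n-1}=0$. Assume that $\ov L_i\gg0$ for at least one $i$, or that $M$ is numerically trivial. Then equality holds in \eqref{hodge} if and only if a positive multiple of $M$ has a nowhere vanishing section $s$, and $\|s\|_v$ is constant on $\Sigma_v$ for every place $v$.
\end{theorem}

This is a consequence of our main result, which is local and quantitative. The notation is explained in the next section.

\begin{theorem}\label{main}
Let $K$ be $\C$ or a complete discretely valued field of characteristic zero, and let $X$ be an integral projective variety of dimension $n\geq2$ over $K$. Let $\om_1,\dots,\om_n$ be the curvatures of continuous semipositive metrics on line bundles $L_1,\dots,L_n$. For an integrable function $f$ put
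$$T=\om_1\we\dots\we\om_{n-1},\qquad \mu=T\we\om_n,\qquad E_T(f)=-\int f\,\dc f\we T.$$
\begin{enumerate}
\item[(a)] Suppose that $L_1,\dots,L_{n-1}$ are big or, more generally, that for an ample $A$
\begin{equation}\label{star}
L_1\cdots L_{k-1}\cdot L_k^2\cdot A^{n-1-k}>0,\qquad k=1,\dots,n-1.
\end{equation}
Then, with $\gamma=2^{-n}$ and $C$ independent of $f$,
$$\inf_{c\in\R}\int|f-c|\,d\mu\leq C\,(\sup|f|)^{1-2\gamma}E_T(f)^{\gamma}.$$
\item[(b)] Suppose that $L_1,\dots,L_{n-1}$ are ample, and that $X$ is smooth if $K=\C$. Then, with $C$ independent of $f$,
$$\inf_{c\in\R}\int|f-c|^2\,d\mu\leq C\,E_T(f).$$
\end{enumerate}
\end{theorem}

We also deduce a uniqueness theorem for mixed Monge--Amp\`ere equations (Corollary \ref{calabi}) and the connectedness of the sets $\Sigma_v$ (Corollary \ref{conn}).

\medskip
\noindent{\bf Remark.} The residue characteristic is arbitrary, but we do not treat non-discrete valuations. The proof integrates the pointwise Hodge index inequality, as in the Bochner method of \cite{SvH1}, here for a form that is not closed. That inequality is applied only to solutions of equations with regularized data, and the limit is taken at the end. This device was used by Dinew \cite{Di} for mixed Monge--Amp\`ere measures. Uniform inequalities of Sobolev type for powers of a single K\"ahler form are proved, by other means, in \cite{GPSS}.

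\section{Definitions}

In this section and the next, $K$ and $X$ are as in Theorem \ref{main}. We write $X^{\an}$ for the complex or Berkovich analytification, and $\|f\|$ for $\sup|f|$. In the non-archimedean case we assume that a uniformizer has absolute value $e^{-1}$, which only affects constants.

By a {\it form} $\om$ we mean a $\Q$-line bundle $[\om]$ with a continuous metric. We write forms additively, like their curvatures. The trivial bundle with the metric $\|1\|=e^{-f}$ is denoted by $\dc f$. Over $\C$ this corresponds to $\dc=\frac i\pi\partial\ov\partial$.

A form is {\it regular} if its metric is smooth ($K=\C$), or is induced by a $\Q$-line bundle on a projective model ($K\neq\C$). Over $\C$ a form is {\it semipositive} if its local weights are plurisubharmonic. Otherwise it is semipositive if its metric is a uniform limit of regular metrics whose models are nef on the special fibre. In both cases $[\om]$ is then nef. We write $\eta\leq\om$ if $\om-\eta$ is semipositive. A difference of semipositive forms is called {\it integrable}, and a continuous function $f$ is integrable if $\dc f$ is. Regular functions are integrable and dense in $C(X^{\an})$, see \cite{Gu}.

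Any $n$ integrable forms define a measure $\om_1\we\dots\we\om_n$ on $X^{\an}$ of total mass $[\om_1]\cdots[\om_n]$ (see \cite{BT,CL}). It is symmetric, multilinear and compatible with birational pull-back. On semipositive forms it is positive, and weakly continuous under uniform convergence of the metrics. It depends on the metrics only locally \cite{BT,CLD}. For a product $T$ of $n-1$ forms we put
$$E_T(f,g)=-\int f\,\dc g\we T,\qquad E_T(f)=E_T(f,f).$$
If the factors of $T$ are semipositive, then $E_T$ is symmetric and positive semidefinite on integrable functions. This is the local Hodge index inequality of \cite{YZ}. For a positive measure $\mu$ we write
$$D(f,\mu)=\inf_c\int|f-c|\,d\mu,\qquad \Var(f,\mu)=\inf_c\int|f-c|^2\,d\mu.$$

\begin{definition}\label{supp}
Let $S$ be a product of $p\leq n-1$ semipositive forms. Its {\it support} $\Sigma(S)$ is the closure of the union of the supports of the measures $S\we\alpha_1\we\dots\we\alpha_{n-p}$, where the $\alpha_i$ run over all semipositive forms.
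\end{definition}

By multilinearity it is enough to use the measures $S\we\alpha^{n-p}$ with $[\alpha]$ ample. On a complex manifold $\Sigma(S)$ is the usual support of the current $S$.

Our computations take place on what we call {\it levels}. For $K=\C$ a level is a projective resolution of singularities of $X$. Functions and forms on it are understood to be smooth, and {\it positive} means K\"ahler.

For $K\neq\C$ a level is a normal, integral, $\Q$-factorial scheme $\cX$, flat and projective over the valuation ring, together with a birational morphism $\cX_K\to X$. By de Jong's theorem \cite[Theorem 5.13 and Corollary 5.15]{dJ}, every integral flat projective scheme over the valuation ring admits a projective Galois alteration with regular source. The quotient of the source by the Galois group is normal and $\Q$-factorial. As $K$ has characteristic zero, this quotient is birational to the original scheme. Hence any finitely many regular forms are defined on a common level, which can be chosen to dominate a given one.

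Let $\sum_{i\in V}m_iY_i$ be the special fibre of a level $\cX$. A {\it function on the level} is any map $f:V\to\R$. A {\it form on the level} is an $\R$-line bundle on $\cX$. It is semipositive if it is nef on the special fibre, and positive if it is ample. We set
$$\dc f=\sum_i m_if(i)Y_i,\qquad \om_1\we\dots\we\om_n=\sum_i m_i\,(\om_1\cdots\om_n\cdot Y_i)\,\delta_i.$$
When $i$ is identified with the divisorial point of $Y_i$, these agree with the previous notions for regular data. For a product $T$ of $n-1$ forms let $a_{ij}=m_im_j(Y_j\cdot T\cdot Y_i)$. This matrix is symmetric, and its rows sum to zero because the special fibre is principal. Therefore
\begin{equation}\label{graph}
\begin{aligned}
(\dc f\we T)(\{i\})&=\sum_j a_{ij}\,(f(j)-f(i)),\\
E_T(f,g)&=\frac12\sum_{i,j}a_{ij}\,(f(i)-f(j))(g(i)-g(j)).
\end{aligned}
\end{equation}
For $i\neq j$ the cycle $Y_j\cdot Y_i$ is effective, with support $Y_i\cap Y_j$. So $a_{ij}\geq0$ if the factors of $T$ are semipositive, and $a_{ij}>0$ if they are positive and $Y_i$ meets $Y_j$.

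The next lemma collects the facts that the two kinds of levels have in common.

\begin{lemma}\label{facts}
On any level the following statements hold.
\begin{enumerate}
\item For any product $T$ of $n-1$ forms, $E_T$ is symmetric and $\int\dc f\we T=0$.
\item Let the factors of $T$ be semipositive. Then $E_T\geq0$, so $E_T$ increases with each factor. Moreover $E_T(\chi\circ f)\leq E_T(f)$ for smooth $\chi$ with $|\chi'|\leq1$, and $E_T(f^2/w,w)\leq E_T(f)$ for $w>0$.
\item Let $\om$ be positive, let $S$ be a product of $n-2$ positive forms, and let $\lambda>0$. For every function $g$ there is a function $h$ with
$$\dc h\we\om\we S=(\lambda h-g)\,\om^2\we S,\qquad\lambda\|h\|\leq\|g\|.$$
\item For $\om$, $S$ as in {\rm(3)} and any form $\theta$ with real coefficients, we have at each point
$$\frac{\theta^2\we S}{\om^2\we S}\leq\Big(\frac{\theta\we\om\we S}{\om^2\we S}\Big)^2.$$
\end{enumerate}
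\end{lemma}

\begin{proof}
Over $\C$, Stokes' theorem gives $E_T(f,g)=\int df\we d^cg\we T$. This formula and \eqref{graph} yield (1) and (2). For the last assertion of (2) write $f=w\varphi$ and use Picone's identity: the difference $E_T(f)-E_T(f^2/w,w)$ equals
$$\int w^2\,d\varphi\we d^c\varphi\we T,\qquad\text{respectively}\qquad\frac12\sum_{i,j}a_{ij}\,w(i)w(j)(\varphi(i)-\varphi(j))^2.$$

In (3), the density of $\dc h\we\om\we S$ is $\leq0$ at a maximum of $h$ and $\geq0$ at a minimum. This gives the bound and uniqueness. Existence follows, because the equation is elliptic of index zero in one case and a square linear system in the other.

Finally, (4) is Alexandrov's inequality for mixed discriminants of hermitian matrices, respectively the Hodge index inequality on the projective variety $Y_i$.
\end{proof}

\section{Proof of the main theorem}

We work first on a single level and keep track of the constants. We start from a Poincar\'e inequality for $\om^{n-1}$, where $\om$ dominates all the given forms. Then we replace the factors $\om$ by $\om_1,\om_2,\dots$, one at a time. Each replacement lowers the energy, and there is no bound in the opposite direction. Lemma \ref{key} shows that a Poincar\'e inequality survives nevertheless. The passage to continuous metrics comes last.

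We begin with an inequality of Hardy type.

\begin{lemma}\label{hardy}
On a level, let $T$ be a product of $n-1$ semipositive forms. Let $\alpha$ and $\alpha'=\alpha+\dc u$ be semipositive, with $\osc u\leq B$ and $B>0$. Then for every function $f$
$$\int f^2\,\alpha'\we T\leq2\int f^2\,\alpha\we T+2B\,E_T(f).$$
\end{lemma}

\begin{proof}
Normalize $0\leq u\leq B$ and put $w=2B-u$, so that $B\leq w\leq2B$. By Lemma \ref{facts}(2),
$$E_T(f)\geq\int\frac{f^2}{w}\,(\alpha'-\alpha)\we T\geq\frac1{2B}\int f^2\,\alpha'\we T-\frac1B\int f^2\,\alpha\we T.\qedhere$$
\end{proof}

\begin{lemma}\label{key}
On a level, let $S$ be a product of $n-2$ semipositive forms and let $0\leq\eta\leq\om$. Suppose that a function $f$ and numbers $a,\tau\geq0$ satisfy
\begin{equation}\label{dual}
\int hf\,\eta\we\om\we S\leq a\,E_{\om\we S}(h)^{1/2}+\tau\|h\|\qquad\text{for all functions }h.
\end{equation}
Then
$$\int f^2\,\eta^2\we S\leq4a\,E_{\eta\we S}(f)^{1/2}+2\tau\|f\|.$$
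\end{lemma}

\begin{proof}
Add $\varepsilon$ times a positive form to $\om$ and to each factor of $S$. The energy in \eqref{dual} does not decrease, and the measure on the left changes by $O(\varepsilon)$ in total variation. So \eqref{dual} holds for the new forms with $\tau+O(\varepsilon)$ in place of $\tau$. Both sides of the conclusion are continuous as $\varepsilon\to0$. We may therefore assume that $\om$ and the factors of $S$ are positive. We may also assume $a,\tau,\|f\|>0$.

Put $\rho=\om^2\we S$ and define $g$ by $f\,\eta\we\om\we S=g\rho$. Since $0\leq\eta\leq\om$, we have $\|g\|\leq\|f\|$. Let $h$ be given by Lemma \ref{facts}(3) with $\lambda=\tau\|f\|/a^2$. Then
\begin{equation}\label{eqh}
(f\eta+\dc h)\we\om\we S=\lambda h\,\rho,\qquad\tau\|h\|\leq a^2.
\end{equation}
Write $y=E_{\om\we S}(h)^{1/2}$. We multiply \eqref{eqh} by $h$, integrate, and use \eqref{dual}:
$$\lambda\int h^2\,d\rho+y^2=\int hf\,\eta\we\om\we S\leq ay+a^2.$$
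It follows that $y\leq2a$ and $\lambda\int h^2\,d\rho\leq2a^2$.

At each point $x$ we apply Lemma \ref{facts}(4) to the form $\theta=f(x)\eta+\dc h$. By \eqref{eqh} this gives the inequality of measures
$$f^2\,\eta^2\we S+2f\,\dc h\we\eta\we S+(\dc h)^2\we S\leq\lambda^2h^2\rho.$$
The third term has total mass zero by Lemma \ref{facts}(1). Hence
$$\int f^2\,\eta^2\we S\leq2E_{\eta\we S}(f,h)+2\lambda a^2.$$
Now $\lambda a^2=\tau\|f\|$ and $E_{\eta\we S}(h)\leq y^2\leq4a^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proposition}\label{level}
Let $B\geq1$. Let $\om_0,\om_1,\dots,\om_{n-1}$ and $\om$ be forms on a level such that
\begin{gather}
\Var(f,\om_0^n)\leq B\,E_{\om_0^{n-1}}(f)\quad\text{for all }f,\label{base}\\
0\leq\om_i\leq\om\quad(0\leq i\leq n-1),\qquad\int\om^n\leq B,\notag\\
\om=N\om_0+\dc u,\qquad0<N\leq B,\qquad\osc u\leq B.\notag
\end{gather}
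For $0\leq k\leq n-1$ put $T_k=\om_1\we\dots\we\om_k\we\om^{n-1-k}$, $\mu_k=T_k\we\om$ and $E_k=E_{T_k}$. The following statements hold for all $f$ and $k$, with $C$ depending only on $n$ and $B$.
\begin{enumerate}
\item[(a)] If $\int\om_i\we T_i\geq1/B$ for $1\leq i\leq n-1$, then
$$D(f,\mu_k)\leq C\|f\|^{1-2\gamma_k}E_k(f)^{\gamma_k},\qquad\gamma_k=2^{-k-1}.$$
\item[(b)] If for $1\leq i\leq n-1$ there are forms $\om_i'=\om_i+\dc u_i$ with $\osc u_i\leq B$ and $B\om_i'\geq\om$, then $\Var(f,\mu_k)\leq C\,E_k(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$. For $0\leq j\leq n-1$, Lemma \ref{hardy} with $T=\om^j\we\om_0^{n-1-j}$ gives
$$\int f^2\,\om^{j+1}\we\om_0^{n-1-j}\leq2B\int f^2\,\om^j\we\om_0^{n-j}+2B\,E_0(f).$$
We apply these $n$ inequalities to $f-c$ and use \eqref{base}. This yields $\Var(f,\mu_0)\leq CE_0(f)$, which is (b) for $k=0$. Statement (a) for $k=0$ follows by Cauchy--Schwarz.

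Let $k\geq1$. We shall use Lemma \ref{key} with
$$\eta=\om_k,\qquad S=\om_1\we\dots\we\om_{k-1}\we\om^{n-1-k}.$$
Then $\om\we S=T_{k-1}$, $\eta\we S=T_k$ and $\eta\we\om\we S=\mu_k$. Put $\nu=\eta^2\we S=\om_k\we T_k$. We have $\nu\leq\mu_k\leq\mu_{k-1}$, and these measures have mass at most $B$.

\smallskip
{\it The step for} (b). Let $P$ be the constant obtained for $k-1$. We may assume $\int f\,d\mu_k=0$. Put $W=\int f^2\,d\mu_k$ and $e=E_k(f)$. For any function $h$ and any constant $c$ we have $\int hf\,d\mu_k=\int(h-c)f\,d\mu_k$. Hence
$$\int hf\,d\mu_k\leq W^{1/2}\Var(h,\mu_{k-1})^{1/2}\leq(PW)^{1/2}E_{k-1}(h)^{1/2}.$$
Lemma \ref{key} with $\tau=0$ gives $\int f^2\,d\nu\leq4(PWe)^{1/2}$. By Lemma \ref{hardy},
$$W\leq B\int f^2\,\om_k'\we T_k\leq8B(PWe)^{1/2}+2B^2e\leq\frac W2+(32P+2)B^2e.$$
Thus $W\leq(64P+4)B^2e$.

\smallskip
{\it The step for} (a). Let $\gamma=\gamma_{k-1}$ and $e>0$. The weighted inequality between arithmetic and geometric means gives
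$$\|h\|^{1-2\gamma}E_{k-1}(h)^\gamma\leq e^{\gamma-1/2}E_{k-1}(h)^{1/2}+e^\gamma\|h\|.$$
Let $G$ be a function with $\|G\|\leq3$ and $E_k(G)\leq e$, and let $\ov G$ be its mean value for $\mu_k$. Then $\int h(G-\ov G)\,d\mu_k\leq6D(h,\mu_{k-1})$. By the induction hypothesis, $G-\ov G$ satisfies \eqref{dual} with $a=Ce^{\gamma-1/2}$ and $\tau=Ce^\gamma$. So $\int(G-\ov G)^2\,d\nu\leq Ce^\gamma$, and therefore
\begin{equation}\label{mean}
\int|G-\ov G|\,d\nu\leq Ce^{\gamma/2}.
\end{equation}

Now let $\|f\|\leq1$ and $e>E_k(f)$. By Lemma \ref{facts}(2) we may use \eqref{mean} for $G=((f-\ov f)^2+s^2)^{1/2}$, $0<s\leq1$. It gives $\ov G\int d\nu\leq\int G\,d\nu+Ce^{\gamma/2}$. We let $s\to0$ and then use \eqref{mean} for $G=f$:
$$\frac{\int d\nu}{\int d\mu_k}\int|f-\ov f|\,d\mu_k\leq\int|f-\ov f|\,d\nu+Ce^{\gamma/2}\leq2Ce^{\gamma/2}.$$
The ratio on the left is at least $B^{-2}$. Letting $e$ decrease to $E_k(f)$ proves (a) when $\|f\|=1$, and the general case follows by homogeneity.
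\end{proof}

In the non-archimedean case the level changes along an approximation. So we need \eqref{base} with a constant that does not depend on the level.

\begin{lemma}\label{start}
Let $K\neq\C$ and let $\om_0$ be a semipositive form on a level $\cX_0$. Suppose that every function $g$ on $\cX_0$ with $E_{\om_0^{n-1}}(g)=0$ is constant on the support of $\om_0^n$. Then \eqref{base} holds with one constant $B$ on all levels dominating $\cX_0$. The hypothesis is satisfied if $\om_0$ is positive.
\end{lemma}

\begin{proof}
Let $x,y$ lie in the finite support of $\om_0^n$. By hypothesis $\delta_x-\delta_y$ is orthogonal to the kernel of the symmetric matrix $(a_{ij})$. Hence $\dc g\we\om_0^{n-1}=\delta_x-\delta_y$ for some function $g$ on $\cX_0$. By the projection formula, the pull-back of the divisor $\dc g$ to a dominating level satisfies the same equation, with $x,y$ denoting the strict transforms. Its energy is still $g(y)-g(x)$. For any function $f$ on that level, Cauchy--Schwarz gives
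$$|f(x)-f(y)|^2\leq(g(y)-g(x))\,E_{\om_0^{n-1}}(f).$$
There are finitely many pairs $x,y$, so \eqref{base} follows.

The special fibre of $\cX_0$ is connected, because $\cX_0$ is integral and proper over a complete local ring. If $\om_0$ is positive, then \eqref{graph} shows that a function of zero energy takes equal values on components that meet. Such a function is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Products of nef and big classes are positive, so bigness implies \eqref{star}. We first choose a regular semipositive reference form $\om_0$ with $[\om_0]$ ample.

Statement (a) may be checked on a modification of $X$, where \eqref{star} remains true. So for (a) we assume that $X$ is smooth ($K=\C$), or is the generic fibre of a level $\cX_0$ ($K\neq\C$), and we take $\om_0$ positive. Then \eqref{base} is the classical Poincar\'e inequality, respectively Lemma \ref{start}.

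For (b), which is proved after (a), we keep $X$. Over $\C$ we take $\om_0$ K\"ahler. Otherwise we take any regular semipositive $\om_0$ with $[\om_0]$ ample, and a level $\cX_0$ on which it is defined. The kernel of the rational matrix $(a_{ij})$ is spanned by rational vectors, and these define regular functions on the generic fibre of $\cX_0$. Statement (a) on that variety, with all forms equal to $\om_0$, verifies the hypothesis of Lemma \ref{start}. So \eqref{base} holds here too.

Every semipositive form $\alpha$ has regular semipositive approximations
$$\alpha^{(j)}=\alpha+\tfrac1j\om_0+\dc v_j,\qquad\|v_j\|\leq\tfrac1j,\qquad j\geq1.$$
Over $\C$ this is Richberg's theorem \cite{Ri}, and otherwise it follows from the definition. Choose an integer $N$ such that $(N-n-1)[\om_0]-\sum_{i=1}^nL_i$ is ample, and a regular semipositive form $\beta$ on this bundle. Put
$$\om^{(j)}=\sum_{i=1}^n\om_i^{(j)}+\beta+\big(n+1-\tfrac nj\big)\om_0.$$
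This form dominates $\om_0$ and every $\om_i^{(j)}$. It equals $N\om_0+\dc u^{(j)}$, where the $u^{(j)}$ are uniformly bounded.

In case (a), the masses in Proposition \ref{level}(a) are at least the positive numbers \eqref{star} for $A=[\om_0]$. In case (b), choose $N'$ such that $N'L_i-N[\om_0]$ is ample for $i\leq n-1$, and regular semipositive forms $\beta_i$ on these bundles. The form
$$\tfrac1{N'}\big(\om^{(j)}+\beta_i\big)+\tfrac1j\om_0$$
has the same bundle as $\om_i^{(j)}$, and the two metrics differ by a function bounded uniformly in $j$. It can therefore serve as $\om_i'$ in Proposition \ref{level}(b). In both cases the hypotheses of the proposition hold with a constant $B$ independent of $j$ and of the level.

Now let $\dc f=\alpha-\alpha'$ with $\alpha,\alpha'$ semipositive. Then $\alpha^{(j)}-\alpha'^{(j)}=\dc f_j$, where the $f_j$ are regular and tend to $f$ uniformly. For each $j$ choose a level on which all these data are defined, dominating $\cX_0$ if $K\neq\C$. Apply Proposition \ref{level} with $k=n-1$. As $\om_n^{(j)}\leq\om^{(j)}$, we obtain the inequality of the theorem for $f_j$ and $\om_1^{(j)},\dots,\om_n^{(j)}$, with a constant independent of $j$ and $f$.

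Let $T^{(j)}=\om_1^{(j)}\we\dots\we\om_{n-1}^{(j)}$. The positive measures $T^{(j)}\we\om_n^{(j)}$, $T^{(j)}\we\alpha^{(j)}$ and $T^{(j)}\we\alpha'^{(j)}$ converge weakly to $\mu$, $T\we\alpha$ and $T\we\alpha'$. The optimal constants $c$ can be taken in $[-\|f_j\|,\|f_j\|]$. Hence the inequality passes to the limit.
\end{proof}

We can now describe the local case of equality.

\begin{theorem}\label{local}
Let $T=\om_1\we\dots\we\om_{n-1}$ be a product of semipositive forms satisfying \eqref{star}. For an integrable function $f$ the following are equivalent:
$$\text{\rm(i) }E_T(f)=0;\qquad\text{\rm(ii) }\dc f\we T=0;\qquad\text{\rm(iii) }f\text{ is constant on }\Sigma(T).$$
\end{theorem}

\begin{proof}
The measure $\dc f\we T$ has total mass zero and is supported in $\Sigma(T)$, so (iii) implies (i). If (i) holds, then $\int g\,\dc f\we T=0$ for all regular $g$ by Cauchy--Schwarz. This gives (ii), and (ii) clearly implies (i). So far \eqref{star} has not been used.

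Assume (i), and let $\alpha$ be semipositive with $[\alpha]$ ample. The measure $T\we\alpha$ is nonzero by \eqref{star}. By Theorem \ref{main}(a) and continuity, $f$ equals a constant $c_\alpha$ on its support. Since $c_\alpha=c_{\alpha+\alpha'}=c_{\alpha'}$, we obtain (iii).
\end{proof}

The next statement extends the Calabi theorem of \cite{YZ}, which is the case $k=n$.

\begin{corollary}\label{calabi}
Let $1\leq k\leq n$, and let $S$ be a product of $n-k$ semipositive forms on big line bundles. Let $\alpha$ and $\alpha'=\alpha+\dc f$ be semipositive, with $[\alpha]$ ample. Then $\alpha^k\we S=\alpha'^k\we S$ if and only if $f$ is constant on $\Sigma(S)$.
\end{corollary}

\begin{proof}
The difference of the two measures is $\sum_{i+j=k-1}\dc f\we\alpha^i\we\alpha'^j\we S$. Sufficiency thus follows from Theorem \ref{local}.

For necessity we use B\l ocki's induction \cite{Bl}. Let $\beta=\alpha+\dc u$ be semipositive, and put $R_{ijl}=\alpha^i\we\alpha'^j\we\beta^l\we S$. We claim that $E_{R_{ijl}}(f)=0$ whenever $i+j+l=k-1$. For $l=0$, integrate $f$ against the difference above and recall that each energy is nonnegative. If the claim holds for $l$, and $R=R_{ijl}$ with $i+j+l=k-2$, then by Cauchy--Schwarz
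$$E_{\beta\we R}(f)=E_{\alpha\we R}(f)+E_{\alpha'\we R}(f,u)-E_{\alpha\we R}(f,u)=0.$$
This proves the claim. By Theorem \ref{local}, $f$ is constant on the support of $\beta^k\we S$. Since $[\alpha]$ is ample, any finitely many semipositive forms are dominated by a multiple of one such $\beta$. Hence $f$ is constant on $\Sigma(S)$.
\end{proof}

\begin{corollary}\label{conn}
If $S$ is a product of $p\leq n-1$ semipositive forms on big line bundles, then $\Sigma(S)$ is connected.
\end{corollary}

\begin{proof}
Suppose that $\Sigma(S)$ is a disjoint union of two nonempty compact sets. There is a regular function $f$ equal to $0$ near one of them and to $1$ near the other. (For $K\neq\C$, regular functions are dense and stable under $\max$ and $\min$.) Choose a semipositive $\alpha$ with $[\alpha]$ ample such that $S\we\alpha^{n-p}$ charges both sets, and put $T=S\we\alpha^{n-1-p}$. The measure $\dc f\we T$ is supported in $\Sigma(S)$, and by locality it vanishes near $\Sigma(S)$. By Theorem \ref{local}, $f$ is constant on $\Sigma(T)$, a contradiction.
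\end{proof}

This applies, for instance, to the powers $\om^p$, $p<n$, of the canonical form of a polarized endomorphism. All its Julia sets $\Sigma(\om^p)$ of order $p<n$ are connected.

\section{Counterexamples}

We first check that boundedness cannot simply be deleted from Theorem \ref{yz}, so that the sets $\Sigma_v$ have to appear.

\begin{example}\label{exweil}
Let $X=\PP^2_\Q$. Let $\ov L$ be $\mathcal O(1)$ with the Weil metric, twisted by a bundle of positive degree from the base, so that $\ov L\gg0$. Then $\Sigma_\infty$ is the set where $\max_i|z_i|$ is attained at least twice. Let $f\neq0$ be smooth, invariant under conjugation and compactly supported in the open unit bidisc. Give the trivial bundle the metric $e^{-f}$ at $\infty$ and the trivial metric elsewhere. The resulting $\ov M$ satisfies $\ov M^2\cdot\ov L=0$, but no positive multiple of it comes from the base.

The same happens at a finite place. Take for $\ov M$ the exceptional divisor of the blow-up of $\PP^2_{\mathbb Z}$ at a closed point, on which $\mathcal O(1)$ is trivial.
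\end{example}

\begin{example}
The last hypothesis of Theorem \ref{global} is needed. On $\PP^1\times\PP^1$ take $\ov L=\ov{\mathcal O}(1,1)$ and $\ov M=\ov{\mathcal O}(1,-1)$ with Weil metrics. Then $M\cdot L=0$ and $\ov M^2\cdot\ov L=0$, while $M$ is not torsion.
\end{example}

\begin{example}
None of the conditions \eqref{star} can be omitted. Fix $1\leq k\leq n-1$ and let $X=\PP^k\times\PP^{n-k}$ over $\C$. Let $\om_1=\dots=\om_k$ be the Fubini--Study form of the first factor, and let the other $\om_i$ be K\"ahler. Only the $k$-th condition fails, and $\Sigma(T)=X$. Every smooth function of the first variable has $E_T(f)=0$.
\end{example}

\begin{example}
Theorem \ref{main}(b) is false for nef and big bundles. Let $X$ be the blow-up of $\PP^1_\C\times\PP^1_\C$ at $(0,0)$ and $(\infty,\infty)$. Put $x_i=\log|z_i|$ and $a_j=3\cdot4^{-j}$ for $j\geq1$. Since $\sum a_j=1$ and $\sum2^ja_j<\infty$, the weight
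$$\sum_ja_j\max(x_1,-2^j)+\max(x_2,0)$$
defines a continuous semipositive metric on $\mathcal O(1,1)$. Let $\om_1$ be its pull-back to $X$, and let $\om_2$ be the pull-back of the Weil metric by $z_1/z_2:X\to\PP^1$. The measure $\mu=\om_1\we\om_2$ gives mass $a_j$ to the torus $\{x_1=x_2=-2^j\}$ and mass $1$ to $\{x_1=x_2=0\}$.

Take a smooth function $\chi$ on $\R^2$ with $\chi(-1,-1)=1$, supported within distance $1/4$ of that point. Put $f_j=\chi(2^{-j}x_1,2^{-j}x_2)$. Then
$$\Var(f_j,\mu)\geq\frac{a_j}{1+a_j},\qquad E_{\om_1}(f_j)=2^{-j}a_j\int_\R|\partial_2\chi(-1,t)|^2\,dt.$$
The ratio of these two quantities is unbounded.
\end{example}

\section{The number field case}

We return to the setting of Theorem \ref{global}. Let $\ov{\mathcal O}(f)$ be the trivial bundle with an integrable adelic metric $(e^{-f_v})_v$. For integrable $\ov N_1,\dots,\ov N_n$ we have
\begin{equation}\label{sum}
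\ov{\mathcal O}(f)\cdot\ov N_1\cdots\ov N_n=\sum_vn_v\int f_v\,c_1(\ov N_1)_v\we\dots\we c_1(\ov N_n)_v,
\end{equation}
where the $n_v$ are positive weights. At an archimedean place we fix an embedding into $\C$. Each $X_v$ is integral, so the results of Section 3 apply at every place. The reduction to torsion bundles below follows \cite{YZ}.

\begin{proof}[Proof of Theorem \ref{global}]
Write $\ov T=\ov L_1\cdots\ov L_{n-1}$, and let $T_v$ be the corresponding product of forms at $v$. Suppose first that $rM$ has a nowhere vanishing section $s$, and put $f_v=-\log\|s\|_v$. By \eqref{sum},
$$r^2\,\ov M^2\cdot\ov T=-\sum_vn_vE_{T_v}(f_v).$$
All the energies are nonnegative. By Theorem \ref{local} they vanish if and only if each $f_v$ is constant on $\Sigma_v=\Sigma(T_v)$. It remains to show that $\ov M^2\cdot\ov T=0$ forces $M$ to be torsion. For this we may replace $F$ by a finite extension and $M$ by a multiple.

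We first check that $M$ is numerically trivial. If this is not assumed, then after renumbering $\ov L_{n-1}-\pi^*\ov N$ is nef for some $\ov N$ of positive degree. Theorem \ref{yz} gives
$$0\geq\ov M^2\cdot\ov L_1\cdots\ov L_{n-2}\cdot(\ov L_{n-1}-\pi^*\ov N)=-\widehat{\deg}(\ov N)\,M^2\cdot L_1\cdots L_{n-2}.$$
The $L_i$ are ample and $M\cdot L_1\cdots L_{n-1}=0$. By the classical Hodge index theorem, $M^2\cdot L_1\cdots L_{n-2}<0$ unless $M$ is numerically trivial. So $M$ is numerically trivial, and we may assume that it is algebraically trivial.

As $X$ is normal, $\Pic^0_X$ is an abelian variety, and a rational point of $X$ determines a morphism $q:X\to J$ to its dual. Let $\Theta$ be an ample symmetric line bundle on $J$. After extending $F$ we have $M=q^*(t_x^*\Theta-\Theta)$, where $t_x$ is translation by some $x\in J(F)$. Give $\Theta$ its canonical adelic metric, which is nef \cite{Zh}, and put
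$$\ov M_0=q^*(t_x^*\ov\Theta-\ov\Theta).$$
The isomorphism in the theorem of the cube is an isometry for canonical metrics. Hence, for every $m\in\mathbb Z$, the bundle $q^*\ov\Theta+m\ov M_0$ differs from the nef bundle $q^*t_{mx}^*\ov\Theta$ by an element of $\pi^*\widehat{\Pic}(F)$.

This has two consequences. Taking $m=\pm1$, we find a nef $\ov H$ such that $\ov H\pm\ov M_0$ are nef. Letting $m\to\pm\infty$, we get
\begin{equation}\label{flat}
c_1(\ov M_0)_v\we\alpha_1\we\dots\we\alpha_{n-1}=0
\end{equation}
at every place, for all semipositive and therefore all integrable forms $\alpha_i$.

Write $\ov M=\ov M_0+\ov{\mathcal O}(f)$. By \eqref{sum} and \eqref{flat},
$$0=\ov M^2\cdot\ov T=\ov M_0^2\cdot\ov T+\ov{\mathcal O}(f)^2\cdot\ov T.$$
Both terms are nonpositive by \eqref{hodge}, so $\ov M_0^2\cdot\ov T=0$. Again by \eqref{sum} and \eqref{flat}, this number does not depend on the metrics of the $L_i$. Choose $m$ so large that the $\Q$-line bundles $B_i=L_i-\frac1mH$ are ample, and give them metrics with $\ov B_i\gg0$. Put $\ov L_i'=\frac1m\ov H+\ov B_i$. Then $\ov L_i'\gg0$, the bundle $\ov M_0$ is $\ov L_i'$-bounded, and $\ov M_0^2\cdot\ov L_1'\cdots\ov L_{n-1}'=0$. By the last part of Theorem \ref{yz}, $M$ is torsion.
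\end{proof}

\end{document}
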